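\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\hE}{\mathbb{E}}
\newcommand{\hL}{\mathbb{L}}
\newcommand{\hN}{\mathbb{N}}
\newcommand{\hP}{\mathbb{P}}
\newcommand{\hQ}{\mathbb{Q}}
\newcommand{\hR}{\mathbb{R}}
\newcommand{\hT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof}: }
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
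\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{\bf Representation of Time-Consistent Set-Valued Risk Measures\\ by Backward Stochastic Differential Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we characterize time-consistent set-valued convex risk measures on a Brownian filtration by backward stochastic differential inclusions. We show that every such risk measure with efficient friction is exactly the reachable set of an inclusion whose set-valued generator depends on the martingale integrand. The same holds when the frictionless directions are solvent and have constant dimension. No domination, growth or path-regularity condition is imposed. Under efficient friction, we also identify the generators that occur and prove that they are unique, so that the correspondence is one-to-one. As consequences, we obtain an integral formula for the penalty function and the equivalence between domination of the risk measure and Lipschitz continuity of its generator. Finally, we show that the representation can fail when the dimension of the frictionless directions varies, and that the inclusion cannot be replaced by a set-valued equation based on Minkowski addition.
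\end{abstract}

\noindent{\bf Keywords.} Set-valued risk measure, time-consistency, backward stochastic differential inclusion, set-valued BSDE, efficient friction, penalty function.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 60H10, 91G70, 60G44, 28B20, 47H04.

\section{Introduction}

On a Brownian filtration, time-consistent risk measures of real-valued positions are described by backward stochastic differential equations (BSDEs). Coquet, Hu, M\'emin and Peng \cite{chmp} proved this under a domination condition; see also \cite{rg} and, for a recent treatment through acceptance sets, \cite{flrz}. In the convex case, Delbaen, Peng and Rosazza Gianin \cite{dprg} obtained an integral formula for the penalty function without domination. The corresponding primal objects are the minimal supersolutions of \cite{dhk}.

When the position is a random vector $X$, as in markets with transaction costs or in banking networks, its risk at time $t$ is the \emph{set} $R_t(X)$ of all portfolios that make it acceptable (cf.\ \cite{jmt,fr13}). The appropriate form of time-consistency, due to Feinstein and Rudloff \cite{fr13,fr15}, is the recursion
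\begin{equation}\label{tower}
R_s(X)=\bigcup_{y\in R_t(X)}R_s(-y),\qquad s\le t.
\end{equation}
It is natural to ask for a backward equation that stands behind \eqref{tower}.

This question motivates much of the recent work in set-valued stochastic analysis. Ararat and Feinstein \cite{af} answered it in discrete time by means of difference inclusions and set-valued difference equations. Ararat, Ma and Wu \cite{amw} posed it in continuous time and solved set-valued BSDEs with compact values and with drivers free of the martingale integrand. Ararat and Ma \cite{am} then studied the stochastic integrals needed for that theory, which are only submartingales in general. In another direction, \.I\c{s}eri and Zhang \cite{iz} derived set-valued HJB equations for Markovian control problems with smooth set values. More recently, Almuzaini, Ararat and Ma \cite{aam} constructed a time-consistent superhedging risk measure in continuous time, and recorded the characterization by inclusions or set-valued equations as open outside trivial cases. We are not aware of a later solution.

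In this paper, we address this problem through three questions:

(i) Does a time-consistent set-valued risk measure have a generator, and which backward equation does it satisfy?

(ii) Which generators occur, and are they determined by the risk measure?

(iii) Can the hypotheses be removed, or the equation simplified?

\noindent We consider closed, convex, normalized risk measures of bounded positions, with all assets eligible.

To answer question (i), we introduce the backward stochastic differential inclusion
\begin{equation}\label{intro-bsdi}
-dY_s\in G_s(Z_s)\,d\Lambda_s+dk_s-Z_s\,dB_s,\qquad Y_T=-X .
\end{equation}
Here $G_s$ is a set-valued function with closed convex graph, $\Lambda$ is a clock, and $k$ moves in the recession cone of $G_s(0)$, like the increasing part of a scalar supersolution. Our main result, Theorem~\ref{thm:rep}, states that
\begin{equation}\label{intro-rep}
R_t(X)=\{y\in\hL^\infty_{\cF_t}\colon y-Y_t\in K_t\text{ for some admissible solution $Y$ of \eqref{intro-bsdi} on $[t,T]$}\}
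\end{equation}
for all $t$ and $X$, where $K_t$ is the random cone whose selections form $R_t(0)$. No closure or decomposable hull is needed in \eqref{intro-rep}. Beyond the axioms, we assume only a nondegeneracy condition. It holds under \emph{efficient friction}, which means that no nonzero portfolio can be both bought and sold for free, in arbitrary amounts, at a stopping time. In dimension one, efficient friction amounts to the existence of an equivalent probability with finite penalty.

To answer question (ii), we show in Theorem~\ref{thm:char} that the risk measures with efficient friction correspond one-to-one to the generators satisfying two no-arbitrage conditions. Hence, \eqref{intro-bsdi} also constructs all such risk measures. Corollary~\ref{cor:cone} is the set-valued counterpart of the theorem of \cite{dprg}, with the ordinary clock $\Lambda_s=s$. Corollary~\ref{cor:lip} is the counterpart of the convex case of \cite{chmp}.

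The answer to question (iii) is negative. Without nondegeneracy, there are coherent time-consistent risk measures that no such inclusion represents, even up to closure (Theorem~\ref{thm:counter}). The clock is needed in general. Moreover, a very simple risk measure satisfies no set-valued BSDE of the Minkowski form used in \cite{amw}, whatever the driver.

The scalar proofs rest on the comparison theorem and on the fact that the risk process is a single path. Neither is available here. We instead split an acceptable position along finer and finer partitions, and test the resulting paths against countably many vector-valued martingales. Nondegeneracy allows us to recover a semimartingale from these scalar tests. For the converse, we perturb the volatilities of the test martingales and show that they detect the whole graph of $G$. Several tools are borrowed. The supermartingale property of penalties is from \cite{fp,fr18}. Compactness through convex combinations of supermartingales is used as in \cite{fk,cs,dhk}. Efficient friction and admissibility are modeled on the theory of transaction costs \cite{cs,ks}. Stable sets of scalar martingales were described in \cite{delbaen}, and their multi-asset analogs in discrete time in \cite{jb}.

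The paper proceeds as follows. Section~\ref{sec:prelim} contains the preliminaries. Section~\ref{sec:bsdi} introduces the inclusions and computes their penalty functions. Section~\ref{sec:limit} carries out the passage from discrete to continuous time. The representation theorem is proved in Section~\ref{sec:rep}, and its converse in Section~\ref{sec:conv}. Section~\ref{sec:sharp} presents the counterexamples.

\section{Preliminaries on Set-Valued Risk Measures}\label{sec:prelim}

Let $B$ be an $m$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\cF_t)_{t\in[0,T]}$. We write $\hL^p_{\cF_t}:=\hL^p_{\cF_t}(\Omega,\hR^d)$ and $\hL^p:=\hL^p_{\cF_T}$. Closures in $\hL^\infty$ are taken in the weak$^*$ topology. We denote by $\ip{\cdot,\cdot}$ and $|\cdot|$ the Euclidean inner product and norm on both $\hR^d$ and $\hR^{d\times m}$, and set $e:=(1,\ldots,1)\in\hR^d$. The dual of a cone $K$ is $K^*:=\{w\colon\ip{w,x}\ge0\text{ for all }x\in K\}$. The set of bounded $\cF_t$-measurable selections of a random set $\Xi$ is $S^\infty_{\cF_t}(\Xi)$. For measurable selections, Castaing representations and normal integrands, we refer to \cite[Chapter~14]{rw}.

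Each $W_T\in\hL^1$ is identified with the continuous martingale $W_s=\hE[W_T|\cF_s]$. We write $dW_s=\Sigma_s\,dB_s$, and $\Sigma$ carries the same superscripts as $W$. Recall that $\hL^1$ is separable and that every optional process is predictable \cite[Chapter~V, \S3]{ry}. Hence, every c\`adl\`ag semimartingale on $[t,T]$ has a unique decomposition
\begin{equation}\label{decomp}
Y_s=Y_t+\int_t^sZ_u\,dB_u-V_s,
\end{equation}
where $V$ is predictable, of finite variation, and $V_t=0$. Integration by parts gives
\begin{equation}\label{ibp}
d\ip{W_s,Y_s}=\ip{\Sigma_s,Z_s}\,ds-\ip{W_s,dV_s}+d(\text{local martingale}).
\end{equation}

\subsection{Acceptance Sets and Time-Consistency}

\begin{defn}\label{defn:rm}
Let $A_t\subseteq\hL^\infty$, $t\in[0,T]$, and set $A_{s,t}:=A_s\cap\hL^\infty_{\cF_t}$. Suppose that, for all $s\le t$:

(A1) $A_t$ is closed, $0\in A_t$, and $A_t+\hL^\infty_+\subseteq A_t$.

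(A2) $\lambda A_t+(1-\lambda)A_t\subseteq A_t$ for every $\cF_t$-measurable $\lambda$ with values in $[0,1]$.

(A3) $A_s=\cl(A_{s,t}+A_t)$.

\noindent Then, the family $R$ given by $R_t(X):=\{y\in\hL^\infty_{\cF_t}\colon X+y\in A_t\}$, $X\in\hL^\infty$, is called a \emph{time-consistent risk measure}.
\end{defn}

For $s=t$, (A3) is the usual normalization $R_t(X)=R_t(X)+R_t(0)$. The recursion \eqref{tower} is equivalent to $A_s=A_{s,t}+A_t$. Thus, the definition covers all closed, conditionally convex, normalized risk measures on $\hL^\infty$ that satisfy \eqref{tower}. We allow the closure because the intermediate holdings of a hedging strategy need not be bounded.

In the rest of this section, $R$ is a time-consistent risk measure. By (A3), $A_t\subseteq A_s$ for $s\le t$, and $A_{t,t}$ is stable under addition. Together with (A2), this makes $A_{t,t}$ stable under multiplication by bounded nonnegative $\cF_t$-measurable scalars. Its intersection with the unit ball of $\hL^\infty$ is decomposable and closed in $\hL^1$. By \cite[Theorem~2.1.10]{mol}, it follows that
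\[
R_t(0)=A_{t,t}=S^\infty_{\cF_t}(K_t)
\]
for an $\cF_t$-measurable closed convex cone $K_t\supseteq\hR^d_+$, which we call the \emph{solvency cone}.

\subsection{Price Systems}

The \emph{penalty} of a martingale $W$ at time $t$ and its conditional version are
\[
a_t(W):=\sup_{X\in A_t}\hE[-\ip{W_T,X}],\qquad \alpha_t(W):=\esssup_{X\in A_t}\hE[-\ip{W_T,X}|\cF_t].
\]
We call $W$ a \emph{price system from $r$} if $a_r(W)<\infty$. By the separation theorem and the separability of $\hL^1\times\hR$, for each $t$ we can fix a countable set $\sW_t$ of price systems from $t$ such that
\begin{equation}\label{determ}
A_t=\{X\in\hL^\infty\colon \hE[\ip{W_T,X}]+a_t(W)\ge0\text{ for every }W\in\sW_t\}.
\end{equation}

\begin{lem}\label{lem:price}
(i) Let $W$ be a price system from $r$, and let $r\le s\le t$. Then, $W_t\in K_t^*$, $\hE[\alpha_t(W)]=a_t(W)$, $\alpha_T(W)=0$, and
\begin{equation}\label{cocycle}
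\hE[-\ip{W_t,\xi}+\alpha_t(W)\,|\,\cF_s]\le\alpha_s(W),\qquad \xi\in A_{s,t}.
\end{equation}
In particular, $\alpha(W)$ is a nonnegative supermartingale on $[r,T]$.

(ii) If $\eta$ is an $\cF_t$-measurable random vector and $\ip{W_t,\eta}+\alpha_t(W)\ge0$ for every $W\in\sW_t$, then $\eta\in K_t$.
\end{lem}

\pf (i) The cone $S^\infty_{\cF_t}(K_t)$ lies in $A_r$, so $a_r(W)<\infty$ forces $W_t\in K_t^*$. This also gives $\alpha_T(W)=0$. By (A2), the family defining $\alpha_t(W)$ is directed upward. Hence, there are $X^n\in A_t$ with $\hE[-\ip{W_T,X^n}|\cF_t]\uparrow\alpha_t(W)$, and so $\hE[\alpha_t(W)]=a_t(W)\le a_r(W)$. Since $\xi+X^n\in A_s$, monotone convergence yields \eqref{cocycle}.

(ii) Since $\alpha_t(W)\ge0$, \eqref{determ} shows that $\eta\1_{\{|\eta|\le n\}}\in A_{t,t}$ for every $n$. \qed

\subsection{Frictionless Directions}

Consider the predictable family of subspaces
\[
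N_s:=\{x\in\hR^d\colon\ip{W_s,x}=0\text{ for every }W\in\sW_0\},\qquad s\in[0,T].
\]
It can be described without price systems. Given a stopping time $\tau\le T$, call $\eta\in\hL^\infty_{\cF_\tau}$ \emph{frictionless at $\tau$} if $\lambda\eta\in A_0$ for every bounded real-valued $\cF_\tau$-measurable $\lambda$. For a price system $W$ from $0$, the inequality $\hE[\lambda\ip{W_\tau,\eta}]\ge-a_0(W)$ holds for all such $\lambda$ if and only if $\ip{W_\tau,\eta}=0$. Thus, the frictionless portfolios are orthogonal to all price systems from $0$, and by \eqref{determ} they are exactly the bounded selections of $N_\tau$. By the section theorem, $N$ does not depend on the choice of $\sW_0$, up to an evanescent set.

\begin{defn}\label{defn:ef}
We say that $R$ has \emph{efficient friction} if only $\eta=0$ is frictionless at any stopping time; equivalently, with probability one, $N_s=\{0\}$ for all $s$. More generally, $R$ is \emph{nondegenerate} if $s\mapsto\dim N_s$ is constant with probability one, and $N_t\subseteq K_t$ $\hP$-a.s.\ for each $t$.
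\end{defn}

For $d=1$, a weighted sum of the members of $\sW_0$ shows that efficient friction is equivalent to the existence of a probability $\hQ\sim\hP$ with finite penalty. The wider notion also covers superhedging in a frictionless market with an equivalent martingale measure, where $N_s$ is the hyperplane orthogonal to the price vector.

\section{Backward Stochastic Differential Inclusions}\label{sec:bsdi}

In this section, no risk measure is given. A \emph{clock} is a finite, adapted, increasing c\`adl\`ag process $\Lambda$ with $\Lambda_0=0$ such that $ds=\theta_s\,d\Lambda_s$ for a predictable $\{0,1\}$-valued process $\theta$. In other words, $d\Lambda$ is the Lebesgue measure plus a singular part carried by $\{\theta=0\}$.

\begin{defn}\label{defn:gen}
A \emph{generator} is a triple $(\Lambda,G,K)$ with the following properties:

(i) $\Lambda$ is a clock.

(ii) The graph $\gr G_s:=\{(z,g)\in\hR^{d\times m}\times\hR^d\colon g\in G_s(z)\}$ is a predictable closed convex random set, $\hR^d_+\subseteq G_s(0)$, and $G_s(z)=G_s(0)$ for all $z$ on $\{\theta=0\}$. We denote by $C_s:=\bigcap_{n\in\hN}\frac1nG_s(0)$ the recession cone of $G_s(0)$.

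(iii) For each $t$, $K_t\supseteq\hR^d_+$ is an $\cF_t$-measurable closed convex cone, and $K_t\subseteq C_t$ $\hP$-a.s.\ if $t>0$.
\end{defn}

The set $G_s(z)$ may be empty for $z\ne0$, which expresses a constraint on the integrand.

\begin{defn}\label{defn:sol}
A c\`adl\`ag adapted process $Y$ is a \emph{solution on $[t,T]$} if
\begin{equation}\label{bsdi}
Y_s=Y_T+\int_{(s,T]}g_u\,d\Lambda_u+k_T-k_s-\int_s^TZ_u\,dB_u,\qquad s\in[t,T],
\end{equation}
where $Z,g$ are predictable, $k$ is adapted, c\`adl\`ag and of finite variation, and, with probability one,
\[
\int_t^T|Z_u|^2du+\int_{(t,T]}|g_u|\,d\Lambda_u<\infty,\qquad g_u\in G_u(Z_u)\ \ d\Lambda\text{-a.e.},\qquad \frac{dk_u}{|dk_u|}\in C_u\ \ |dk|\text{-a.e.}
\]
It is \emph{admissible} if, for some constant $c$, with probability one $Y_s+ce\in C_s$ for all $s\in(t,T]$.
\end{defn}

Bounded solutions are admissible. Admissible solutions are stable under $\cF_t$-measurable convex combinations and under translations by elements of $\hL^\infty_{\cF_t}$. Let
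\[
\cA_t:=\{X\in\hL^\infty\colon\text{there is an admissible solution on $[t,T]$ with }-Y_t\in K_t,\ Y_T=-X\},
\]
and let $\cA^b_t\subseteq\cA_t$ be the convex set obtained from bounded solutions. We say that the generator \emph{represents} a risk measure $R$ if $A_t=\cA_t$ for every $t$. By translation, this is the same as \eqref{intro-rep}.

Next, we compute the support function of $\cA_t$. Define the normal integrand
\[
L_s(w,\sigma):=\sup\{\theta_s\ip{\sigma,z}-\ip{w,g}\colon(z,g)\in\gr G_s\}\in[0,\infty].
\]
It is sublinear in $(w,\sigma)$, and it is infinite unless $w\in C_s^*$. For a martingale $W$, set
\begin{equation}\label{beta}
\beta_t(W):=\hE\Big[\int_{(t,T]}L_s(W_s,\Sigma_s)\,d\Lambda_s\Big]
\end{equation}
if, with probability one, $W_t\in K_t^*$ and $W_s\in C_s^*$ for all $s\in(t,T]$. Otherwise, set $\beta_t(W):=\infty$. When $\beta_t(W)<\infty$, we write $\hat\alpha_s(W):=\hE[\int_{(s,T]}L_u(W_u,\Sigma_u)\,d\Lambda_u|\cF_s]$ for $s\ge t$.

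\begin{prop}\label{prop:dual}
Let $W$ be a martingale and $t\in[0,T]$.

(i) Suppose that $\beta_t(W)<\infty$, and let $Y$ be an admissible solution with $-Y_t\in K_t$ and $Y_T\in\hL^\infty$. Then, $\ip{W_t,Y_t}\le0$ and $\ip{W,Y}+\hat\alpha(W)$ is a supermartingale on $[t,T]$.

(ii) It holds $\displaystyle\sup_{X\in\cA_t}\hE[-\ip{W_T,X}]=\sup_{X\in\cA^b_t}\hE[-\ip{W_T,X}]=\beta_t(W)$.
\end{prop}

\pf (i) The case $t=T$ is trivial, so let $t<T$. By \eqref{ibp}, the finite variation part of $\ip{W,Y}+\hat\alpha(W)$ has differential
\[
\big(\theta\ip{\Sigma,Z}-\ip{W,g}-L(W,\Sigma)\big)\,d\Lambda-\ip{W,dk}\le0 .
\]
By admissibility and right-continuity, $\ip{W,Y}\ge-c\ip{W,e}$ on $[t,T]$. Also, $\ip{W_t,Y_t}\le0$ since $W_t\in K_t^*$. We thus have a local supermartingale with integrable initial value that is bounded below by a martingale. It is a supermartingale by Fatou's lemma.

(ii) By (i), both suprema are at most $\beta_t(W)$. Suppose that the second one, denoted by $v$, is finite. Constant solutions show that $W_t\in K_t^*$. If $\{s>t,\ W_s\notin C_s^*\}$ is not evanescent, the section theorem gives a bounded predictable selection $\kappa$ of $C$ and a stopping time $\tau>t$ such that $\hP\{\tau\le T\}>0$ and $\ip{W_\tau,\kappa_\tau}<0$ on $\{\tau\le T\}$. The solutions $-n\kappa_\tau\1_{[\tau,T]}$, $n\in\hN$, then contradict $v<\infty$.

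Let $(z,g)$ be a predictable selection of $\gr G$ with $f:=\theta\ip{\Sigma,z}-\ip{W,g}\ge0$. Let $E_n:=\{s>t,\ |z_s|+|g_s|+\Lambda_s\le n\}$, and let $\tau_n$ be the first time at which $|\int\1_{E_n}z\,dB|$ reaches a level $l_n$. Choose $l_n$ so large that $\hP\{\tau_n\le T\}\le2^{-n}$. As $(0,0)\in\gr G$, the process
\[
Y:=\int_{(t,\cdot]}\1_{E_n\cap[0,\tau_n]}\,(z\,dB-g\,d\Lambda)
\]
is a bounded solution, so $\ip{W,Y}$ is of class (D). By \eqref{ibp}, localization and monotone convergence,
\[
v\ge\hE[\ip{W_T,Y_T}]=\hE\Big[\int\1_{E_n\cap[0,\tau_n]}f\,d\Lambda\Big].
\]
Letting $n\to\infty$ gives $v\ge\hE[\int_{(t,T]}f\,d\Lambda]$. A Castaing representation of $\gr G$ provides selections for which $f$ increases to $L(W,\Sigma)$. Hence, $v\ge\beta_t(W)$. \qed

\section{From Discrete Time to Continuous Time}\label{sec:limit}

This section contains the compactness argument on which both directions of the characterization rest. We state it in a form that serves both.

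Fix $t<T$ and a countable dense set $\hT\subseteq[t,T]$ containing $t$ and $T$. For $s\in\hT$, let $K_s\supseteq\hR^d_+$ be an $\cF_s$-measurable closed convex cone. For $j\in\hN$, let $r_j\in\hT\setminus\{T\}$, let $W^j$ be a martingale, and let $\alpha^j$ be a nonnegative supermartingale on $\hT\cap[r_j,T]$ with $\alpha^j_T=0$. The right limits of $\alpha^j$ along $\hT$, with the value $0$ at $T$, form a c\`adl\`ag supermartingale $\bar\alpha^j$ on $[r_j,T]$. Let $\Pi^j$ be its \emph{compensator}, i.e., the predictable increasing process, null up to time $r_j$, for which $\bar\alpha^j+\Pi^j$ is a local martingale. Note that $\hE[\Pi^j_T]\le\hE[\alpha^j_{r_j}]$. We assume the following.

\smallskip
(H1) For $s\in\hT$ and $r_j\le s$, we have $W^j_s\in K_s^*$. If $s\in\hT\setminus\{T\}$, $\eta$ is $\cF_s$-measurable, and $\ip{W^j_s,\eta}+\alpha^j_s\ge0$ whenever $r_j\le s$, then $\eta\in K_s$.

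(H2) There are an integer $q$ and a set $J\subseteq\{j\colon r_j=t\}$ such that, with probability one, $H_s:=\mathrm{span}\{W^j_s\colon j\in J\}$ has dimension $q$ for all $s\in[t,T]$. Moreover, $K_s^*\subseteq H_s$ for $s\in\hT$.

\smallskip
Let $\pi\subseteq\hT$ be a \emph{partition}, i.e., a finite set containing $t$ and $T$. A \emph{$\pi$-plan} is a bounded adapted process $(y_s)_{s\in\pi}$ such that $y_t=0$ and $\ip{W^j,y}+\alpha^j$ is a supermartingale on $\pi\cap[r_j,T]$ for every $j$. The $\pi$-plans form a convex set.

\begin{prop}\label{prop:limit}
Assume (H1) and (H2). Let $X\in\hL^\infty$ be such that, for every partition $\pi$, $-X$ lies in the closure of the set of terminal values of $\pi$-plans. Then, there is a c\`adl\`ag semimartingale $Y$ on $[t,T]$, with decomposition \eqref{decomp}, such that $-Y_t\in K_t$, $Y_T=-X$, and, for every $j$,
\begin{align}
\ip{W^j_s,Y_s+\|X\|_\infty e}&\ge0&&\text{on }[r_j,T],\label{lower}\\
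\ip{\Sigma^j_s,Z_s}\,ds-\ip{W^j_s,dV_s}&\le d\Pi^j_s&&\text{as measures on }(r_j,T].\label{measure}
\end{align}
\end{prop}

\pf If $q=0$, take $Y=-X\1_{\{T\}}$. Let $q\ge1$.

{\it Step 1: A priori bounds.} Take partitions $\pi_n\uparrow\hT$ and set $\phi:=1+\sum_j2^{-j}|W^j_T|/(1+\hE|W^j_T|)$. The embedding of $\hL^\infty$ into $\hL^1(\phi\,d\hP)$ is weak$^*$-to-weak continuous. By Mazur's theorem, there are $\pi_n$-plans $y^n$ with
\begin{equation}\label{approx}
\hE[\phi\,|y^n_T+X|]\le2^{-n}.
\end{equation}
For $s<T$, replace $y^n_s$ by its orthogonal projection onto $H_s$. This does not change $\ip{W^j_s,y^n_s}$ for $r_j\le s$, because $W^j_s\in K_s^*\subseteq H_s$. Put $y^n_s:=0$ for $s\in\hT\setminus\pi_n$. The process
\[
U^{j,n}_s:=\ip{W^j_s,y^n_s}+\alpha^j_s-\hE[\ip{W^j_T,y^n_T}|\cF_s],\qquad s\in\pi_n\cap[r_j,T],
\]
is a supermartingale that vanishes at $T$, so it is nonnegative. For $j\in J$, its initial expectation is bounded in $n$ by \eqref{approx}. Hence, $c_j:=\sup_{n,s}\hE|\ip{W^j_s,y^n_s}|<\infty$ for $j\in J$. Choose $\eps_j>0$ with $\sum_{j\in J}\eps_j(c_j+\hE|W^j_T|)<\infty$, and let
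\[
\psi_s:=\min\Big\{\sum_{j\in J}\eps_j|\ip{W^j_s,x}|\colon x\in H_s,\ |x|=1\Big\}.
\]
Then, $0<\psi_s<\infty$, and $(\psi_sy^n_s)_{n\in\hN}$ is bounded in $\hL^1$ for each $s\in\hT\setminus\{T\}$.

{\it Step 2: A limit on $\hT$.} By Koml\'os's theorem \cite{komlos}, a bounded sequence in $\hL^1$ has a subsequence all of whose further subsequences converge a.s.\ in the Ces\`aro sense to the same integrable limit. After a diagonal extraction, the averages $\frac1n\sum_{i=n+1}^{2n}y^i_s$ therefore converge a.s.\ for every $s\in\hT$. They are again $\pi_n$-plans satisfying \eqref{approx}, so we rename them $y^n$. Their limit $y$ is adapted, $y_t=0$, $y_T=-X$, and $y_s\in H_s$ for $s<T$. By \eqref{approx}, $U^{j,n}_s$ converges a.s.\ to
\[
U^j_s:=\ip{W^j_s,y_s}+\alpha^j_s+\hE[\ip{W^j_T,X}|\cF_s]\ge0,\qquad s\in\hT\cap[r_j,T].
\]
Fatou's lemma gives $\hE[U^j_u|\cF_s]\le U^j_s$ for $s\le u$. Thus, $U^j$ is a supermartingale on each of the events $\{U^j_{r_j}\le n\}$. Its right limits, with the value $0$ at $T$, define a c\`adl\`ag semimartingale $\bar U^j$ whose finite variation part is decreasing, and $\bar U^j_{r_j}\le U^j_{r_j}$. Consequently, the right limits of $\ip{W^j,y}$ on $[r_j,T)$ are given by the c\`adl\`ag semimartingale
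\[
I^j_s:=\bar U^j_s-\bar\alpha^j_s-\hE[\ip{W^j_T,X}|\cF_s].
\]

{\it Step 3: The semimartingale property.} Let $Q^n_s:=\sum_{j\in J,\,j\le n}W^j_s(W^j_s)^{\mathsf T}$. Let $\tau_n$ be the first time in $[t,T]$ at which the $q$-th largest eigenvalue of $Q^n$ is at most $1/n$, with $\inf\emptyset=\infty$. The open sets on which this eigenvalue exceeds $1/n$ increase with $n$ and cover $[t,T]$ by (H2). By compactness, with probability one, $\tau_n=\infty$ for large $n$.

Choose $\varphi_n\in C^\infty(\hR)$ with $\varphi_n(x)=1/x$ for $x\ge1/n$; it acts as a smooth function on symmetric matrices. For $s<\tau_n$, the range of $Q^n_s$ is $H_s$ and its nonzero eigenvalues exceed $1/n$. Hence,
\[
y_s=\varphi_n(Q^n_s)\sum_{j\in J,\,j\le n}W^j_s\ip{W^j_s,y_s},\qquad s\in\hT,\ s<\tau_n\wedge T.
\]
It follows that the right limits $Y_s:=\lim_{u\in\hT,\,u\downarrow s}y_u$, $s<T$, exist and, together with $Y_T:=-X$, form a c\`adl\`ag adapted process. On $[t,\tau_n\wedge T)$, it agrees with the semimartingale $\varphi_n(Q^n)\sum_{j\in J,\,j\le n}W^jI^j$. Changing the value at $T$ preserves the semimartingale property, and this property is prelocal \cite[Theorem~II.6]{protter}. Therefore, $Y$ is a semimartingale.

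{\it Step 4: The constraints.} We have $\ip{W^j,Y}=I^j$ on $[r_j,T]$ for every $j$. Comparing finite variation parts with the help of \eqref{ibp} gives \eqref{measure}. Since $W^j_T\in\hR^d_+$, the inequality $U^j_s\ge0$ implies that $\ip{W^j_s,y_s+\|X\|_\infty e}+\alpha^j_s\ge0$. By (H1), $y_s+\|X\|_\infty e\in K_s$, so that $\ip{W^j_s,y_s+\|X\|_\infty e}\ge0$ on $\hT\cap[r_j,T]$. Taking right limits gives \eqref{lower}. Finally, for $r_j=t$, the inequality $\bar U^j_t\le U^j_t$ yields $\ip{W^j_t,-Y_t}+\alpha^j_t\ge\bar\alpha^j_t\ge0$. Hence, $-Y_t\in K_t$ by (H1). \qed

\section{The Representation Theorem}\label{sec:rep}

We can now answer question (i). The following theorem is the main result of the paper.

\begin{thm}\label{thm:rep}
Let $R$ be a nondegenerate time-consistent risk measure with solvency cones $K=(K_t)_{t\in[0,T]}$. Then, there is a generator $(\Lambda,G,K)$ that represents $R$; that is, for every $t\in[0,T]$ and $X\in\hL^\infty$,
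\[
R_t(X)=\{y\in\hL^\infty_{\cF_t}\colon y-Y_t\in K_t\text{ for an admissible solution $Y$ on $[t,T]$ with }Y_T=-X\}.
\]
Moreover, the penalty function is given by the integral formula \eqref{beta}: $a_t(W)=\beta_t(W)$ for every $t$ and every martingale $W$.
\end{thm}

\pf {\it Step 1: The generator.} Enumerate as $(r_j,W^j)_{j\in\hN}$ the pairs with $r_j\in\hQ\cap[0,T)$ and $W^j\in\sW_{r_j}$. Let $\bar\alpha^j$ be the process of right limits of $\alpha(W^j)$ along the rationals, and let $\Pi^j$ be its compensator. The process $\Pi:=\sum_j2^{-j}\Pi^j/(1+a_{r_j}(W^j))$ is predictable, increasing and integrable. Take the Lebesgue decomposition of $d\Pi\,d\hP$ with respect to $ds\,d\hP$ on the predictable $\sigma$-algebra. It gives a predictable $\{0,1\}$-valued $\theta$ such that $\theta=1$ $\Leb\otimes\hP$-a.e.\ and $\theta\,d\Pi\ll ds$. Then,
\[
\Lambda_s:=s+\int_{(0,s]}(1-\theta_u)\,d\Pi_u
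\]
is a clock, and $d\Pi^j=p^j\,d\Lambda$ for some finite predictable $p^j\ge0$. Define
\begin{equation}\label{G}
G_s(z):=\{g\in\hR^d\colon\theta_s\ip{\Sigma^j_s,z}-\ip{W^j_s,g}\le p^j_s\text{ whenever }r_j<s\}.
\end{equation}
The recession cone of $G_s(0)$ is
\begin{equation}\label{C}
C_s=\{x\in\hR^d\colon\ip{W^j_s,x}\ge0\text{ whenever }r_j<s\}.
\end{equation}
By Lemma~\ref{lem:price}(i), each $W^j$ takes values in $\hR^d_+$, and $K_t\subseteq C_t$ $\hP$-a.s. Thus, $(\Lambda,G,K)$ is a generator. Clearly, $A_T=\cA_T$. Fix $t<T$.

{\it Step 2: $A_t\subseteq\cA_t$.} Let $\hT:=\{t,T\}\cup(\hQ\cap[t,T])$. We apply Proposition~\ref{prop:limit} to the pairs $(r_j\vee t,W^j)$, $j\in\hN$, and $(t,W)$, $W\in\sW_t$, each with its conditional penalty. Condition (H1) is Lemma~\ref{lem:price}. Condition (H2) holds with $J$ indexing $\sW_0$, since then $H_s=N_s^\perp$ and $R$ is nondegenerate.

Let $X\in A_t$ and $\pi=\{t=t_0<\dots<t_n=T\}$. Iterating (A3), we see that $X$ lies in the closure of $\sum_{i<n}A_{t_i,t_{i+1}}$. Given $\xi_i\in A_{t_i,t_{i+1}}$, the process $y_{t_l}:=-\sum_{i<l}\xi_i$ is a $\pi$-plan by \eqref{cocycle}. Hence, the proposition provides a semimartingale $Y$ with $-Y_t\in K_t$ and $Y_T=-X$. Write $dV=g\,d\Lambda+dk$, where $g$ is predictable and $dk$ is singular with respect to $d\Lambda$. On $(r_j\vee t,T]$, the inequality \eqref{measure} splits into
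\begin{equation}\label{split}
\theta\ip{\Sigma^j,Z}-\ip{W^j,g}\le p^j\quad d\Lambda\text{-a.e.},\qquad\ip{W^j,dk}\ge0 .
\end{equation}
By \eqref{G} and \eqref{C}, $Y$ is a solution. It is admissible by \eqref{lower}. Thus, $X\in\cA_t$.

{\it Step 3: $\cA_t\subseteq A_t$.} Let $X\in\cA_t$, with admissible solution $Y$. Fix $n\in\hN$ and set $\lambda_s:=(1-|Y_s|/n)^+$. Let $u\in\hQ\cap(t,T)$, and let $j$ be such that $r_j=u$. The solution satisfies \eqref{split}. By \eqref{ibp}, the process $\lambda_u(\ip{W^j,Y}+\bar\alpha^j)$ is a local supermartingale on $[u,T]$ with integrable initial value. By admissibility, it is bounded below by a martingale, so it is a supermartingale. As $\hE[\bar\alpha^j_u]\le a_u(W^j)$, we obtain
\[
\hE[\ip{W^j_T,\lambda_u(X+Y_u)}]+a_u(W^j)\ge0 .
\]
By \eqref{determ}, $\lambda_u(X+Y_u)\in A_u\subseteq A_t$. These random vectors are uniformly bounded and converge a.s.\ as $u\downarrow t$, so $\lambda_t(X+Y_t)\in A_t$. Adding $-\lambda_tY_t\in A_{t,t}$ gives $\lambda_tX\in A_t$. Letting $n\to\infty$, we get $X\in A_t$.

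The penalty formula now follows from Proposition~\ref{prop:dual}(ii). \qed

\begin{rem}
The stochastic integrals of \cite{amw,am} are built from a family of trajectories by taking the closed decomposable hull of their values at each time. Theorem~\ref{thm:rep} also describes $R_t(X)$ by a family of trajectories. Here the drift of each trajectory is tied to its own integrand through $G$, and the resulting set is already closed and decomposable.
\end{rem}

\section{Characterization and Uniqueness of the Generator}\label{sec:conv}

In this section, we start from a generator and answer question (ii).

\subsection{Consistent Generators}

\begin{defn}\label{defn:cons}
A generator is called \emph{consistent} if the following conditions hold:

(C1) There are pairs $(r_j,W^j)_{j\in\hN}$, with $r_j<T$ and $\beta_{r_j}(W^j)<\infty$, such that, with probability one, \eqref{C} holds for all $s\in(0,T]$ and $\{W^j_s\colon r_j=0\}$ spans $\hR^d$ for all $s\in[0,T]$.

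(C2) If $t\in[0,T]$, $\eta\in\hL^\infty_{\cF_t}$, and $\hE[\ip{W_t,\eta}]+\beta_t(W)\ge0$ for every martingale $W$, then $\eta\in K_t$.
\end{defn}

Condition (C1) asks for sufficiently many martingales with finite penalty. By Proposition~\ref{prop:dual}, (C2) says that an insolvent portfolio cannot be steered to zero, even approximately. It is the analog of R\'asonyi's condition of no sure gain \cite{rasonyi}.

\begin{eg}\label{eg:cons}
Let $K^0\supseteq\hR^d_+$ be a closed convex cone containing no line, and let $\Gamma$ be a diagonal matrix of strictly positive martingales. Take $\Lambda_s=s$ and $K_s=\Gamma_s^{-1}K^0$. Suppose that $G_s(0)=K_s$ and that $\beta_0(\Gamma w)=0$ for every $w\in(K^0)^*$. Then, the generator is consistent. For (C1), use $\Gamma w$ with $w$ in a countable dense subset of $(K^0)^*$. For (C2), use $W_T=\1_F\Gamma_Tw$ with $F\in\cF_t$. The choice $G_s(z)=\emptyset$ for $z\ne0$ gives superhedging under constant proportional transaction costs, with $\Gamma$ the matrix of deflated prices (cf.\ \cite{aam,cs}).
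\end{eg}

The next proposition is the key to both the converse and the uniqueness. Let $\nu$ be the $\sigma$-finite measure $d\Lambda\,d\hP$ on the predictable $\sigma$-algebra. When $r<T$ and $\beta_r(W)<\infty$, we set
\[
D^{r,W}_s:=\{(z,g)\colon\theta_s\ip{\Sigma_s,z}-\ip{W_s,g}\le L_s(W_s,\Sigma_s)\},\qquad s>r,
\]
and we let $D^{r,W}_s$ be the whole space for $s\le r$. Note that $\gr G\subseteq D^{r,W}$.

\begin{prop}\label{prop:tangent}
If (C1) holds, then the sequence in (C1) can be enlarged so that
\[
\gr G=\bigcap_{j\in\hN}D^{r_j,W^j}\qquad\nu\text{-a.e.}
\]
\end{prop}

\pf Adding countably many pairs with $\beta_r(W)<\infty$ preserves (C1). We first add all finite positive rational combinations of the $W^j$, each starting from the largest of the times involved. By the bipolar theorem, $\{W^j_s\colon r_j<s\}$ is then dense in $C_s^*$. Next, for each ball $O$ in a countable base of $\hR^{d\times m}\times\hR^d$, we add countably many pairs that realize the $\nu$-essential union of the sets $\{D^{r,W}\cap O=\emptyset\}$. The intersection $D:=\bigcap_jD^{r_j,W^j}$ now satisfies
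\begin{equation}\label{minimal}
D\subseteq D^{r,W}\quad\nu\text{-a.e.}\qquad\text{whenever }\beta_r(W)<\infty.
\end{equation}
Suppose that a predictable selection $(z,g)$ of $D$ lies outside $\gr G$ on a set $E$ with $\nu(E)>0$. We shall construct a martingale that violates \eqref{minimal}.

{\it Step 1.} The function $\delta_s(w,\sigma):=\theta_s\ip{\sigma,z_s}-\ip{w,g_s}-L_s(w,\sigma)$ is superlinear. By separation and Definition~\ref{defn:gen}(ii), the set
\[
O_s:=\{w\colon\delta_s(w,\sigma)>0\text{ for some }\sigma\}\subseteq C_s^*
\]
is nonempty on $E$. We have $\delta_s(W^j_s,\Sigma^j_s)>-\infty$ $\nu$-a.e.\ on $\{s>r_j\}$. Hence, a point of $O_s$ stays in $O_s$ when we add small positive multiples of finitely many such $W^j_s$. These vectors span $\hR^d$, so $O_s$ has nonempty interior. By density, it contains $d$ linearly independent vectors $W^j_s$ with $r_j<s$.

After shrinking $E$, we may assume that their indices do not depend on $(s,\omega)$. Call them $1,\ldots,d$, let $r:=\max_{i\le d}r_i$, and let $\Gamma$ be the matrix with columns $W^1,\ldots,W^d$. By measurable selection and a further shrinking, there are predictable $\sigma^1,\ldots,\sigma^d$ and $n\in\hN$ such that, on $E$,
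\[
s>r,\qquad\delta(W^i,\sigma^i)>0,\qquad|\sigma^i|+L(W^i,\sigma^i)+\Lambda\le n,\qquad|\det\Gamma|\ge2/n .
\]
Set $\tilde\Sigma^i:=\sigma^i$ on $E$ and $\tilde\Sigma^i:=\Sigma^i$ off $E$.

{\it Step 2.} Let $\rho:=\inf\{s\colon\int_{(0,s]}\1_E\,d\Lambda>0\}\ge r$. The event $\{\rho\le T\}$ has positive probability. On it, $|\det\Gamma_\rho|\ge2/n$ by continuity, and $d\Lambda$ charges $E\cap[\rho,\rho+\eps]$ for every $\eps>0$. Starting at time $\rho$, solve the linear equation
\[
dW_s=\sum_{i=1}^d\lambda^i_s\tilde\Sigma^i_s\,dB_s,\qquad\lambda_s=\Gamma_s^{-1}W_s,\qquad W_\rho=\Gamma_\rho e,
\]
up to the first time $\tau$ at which $|\det\Gamma|\le1/n$, or $\lambda\notin(\frac12,2)^d$, or $s=T$. The coefficients are pathwise square-integrable, so the solution exists, and $\tau>\rho$ on $\{\rho<T\}$.

Extend $\lambda$ by $e$ before $\rho$ and by $\lambda_\tau$ after $\tau$, and set $W:=\Gamma\lambda$ on $[0,T]$. This is a continuous local martingale, with integrand $\sum_i\lambda^i\tilde\Sigma^i$ on $[\rho,\tau]$ and $\sum_i\lambda^i\Sigma^i$ elsewhere. It is a martingale because $|W|\le2\sum_i|W^i|$. Since $\lambda\in[\frac12,2]^d$, we have $W_r\in K_r^*$ and $W_s\in C_s^*$ for $s>r$. The sublinearity of $L$ gives
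\[
\beta_r(W)\le2\sum_{i=1}^d\beta_r(W^i)+2dn^2<\infty .
\]
On $E\cap[\rho,\tau]$, which has positive $\nu$-measure, we have $\delta(W,\Sigma)\ge\sum_i\lambda^i\delta(W^i,\sigma^i)>0$. Thus, $(z,g)\notin D^{r,W}$ on this set, contradicting \eqref{minimal}. \qed

\subsection{The One-to-One Correspondence}

\begin{thm}\label{thm:char}
(i) Every time-consistent risk measure with efficient friction is represented by a consistent generator.

(ii) For every consistent generator, the sets $\cA_t$ are the acceptance sets of a time-consistent risk measure with efficient friction and with solvency cones $K_t$. In particular, they are closed.

(iii) Two consistent generators $(\Lambda,G,K)$ and $(\Lambda',G',K')$ that represent the same risk measure have the same cones $K_t$ and the same admissible solutions. Moreover, $G=G'$ $\Leb\otimes\hP$-a.e.
\end{thm}

\pf (i) Take the generator of Theorem~\ref{thm:rep}, for which $a_t=\beta_t$. Condition (C1) follows from \eqref{C} and efficient friction. Condition (C2) follows from \eqref{determ} and $A_{t,t}=S^\infty_{\cF_t}(K_t)$.

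(ii) Let $A_t:=\cl\cA^b_t$. By Proposition~\ref{prop:dual}(ii),
\begin{equation}\label{polar}
A_t=\{X\colon\hE[\ip{W_T,X}]+\beta_t(W)\ge0\text{ for every }W\}\supseteq\cA_t,
\end{equation}
and a countable set $\sW_t$ of martingales with $\beta_t(W)<\infty$ suffices in \eqref{polar}. By (C2), $A_{t,t}=S^\infty_{\cF_t}(K_t)$.

{\it Step 1: $A_t=\cA_t$.} This is clear for $t=T$. Let $t<T$ and $X\in A_t$. Take the pairs $(r_j,W^j)$ of Proposition~\ref{prop:tangent}, and a countable dense set $\hT\subseteq[t,T]$ containing $t$, $T$ and all $r_j\vee t$. Consider the pairs $(r_j\vee t,W^j)$, together with $(s,W)$ for $s\in\hT\setminus\{T\}$ and $W\in\sW_s$. Attach to each of them the supermartingale $\hat\alpha(W)$, whose compensator is $\int L(W,\Sigma)\,d\Lambda$. Then, (H2) follows from (C1), and (H1) follows as in Lemma~\ref{lem:price}(ii).

By Proposition~\ref{prop:dual}(i), a bounded solution with $-Y_t\in K_t$ becomes a $\pi$-plan when we restrict it to $\pi$ and replace $Y_t$ by $0$. Hence, Proposition~\ref{prop:limit} applies to $X$. As before, we obtain \eqref{split}, now with $p^j=L(W^j,\Sigma^j)$. By Proposition~\ref{prop:tangent} and (C1), the resulting process is an admissible solution. Thus, $X\in\cA_t$.

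{\it Step 2: The axioms.} Property (A1) follows from \eqref{polar}, since $\beta_t(W)<\infty$ implies $W_T\in\hR^d_+$. Property (A2) and the case $s=t$ of (A3) are immediate for $\cA_t$. Let $s<t$. If $Y$ is a bounded solution on $[s,T]$ with $-Y_s\in K_s$, then $-Y_t\in A_{s,t}$ by stopping, and $Y_t-Y_T\in A_t$ by translation. Hence, $A_s\subseteq\cl(A_{s,t}+A_t)$.

Conversely, let $\xi\in A_{s,t}$ and $X\in A_t$. By Step 1, they have admissible solutions $Y$ on $[s,T]$ and $Y'$ on $[t,T]$, respectively. For each $n$, the process $\1_{\{|Y_t|\le n\}}(Y-Y_t)$ is an admissible solution on $[t,T]$. It shows that $\1_{\{|Y_t|\le n\}}(\xi+Y_t)\in A_{t,t}$, so $\xi+Y_t\in K_t$. Follow $Y$ on $[s,t)$ and $Y'-\xi$ on $[t,T]$. This adds to $k$ the jump $(\xi+Y_t)-Y'_t\in K_t\subseteq C_t$ at time $t$, so we obtain an admissible solution. Therefore, $\xi+X\in A_s$, and (A3) holds. Finally, $a_0=\beta_0$, so (C1) gives efficient friction.

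(iii) By (ii), $K_t=K'_t$. By Proposition~\ref{prop:dual}(ii), $\beta_t=\beta'_t=a_t$. Hence, (C1) gives $C=C'$ on $(0,T]$. Let $W$ be a price system from $r$. Applying $\beta_s=\beta'_s$ to $\1_FW_T$, for $F\in\cF_s$ and $s\ge r$, shows that $\hat\alpha(W)$ is the same for both generators. By the uniqueness of compensators,
\begin{equation}\label{same}
L(W,\Sigma)\,d\Lambda=L'(W,\Sigma)\,d\Lambda'\qquad\text{on }(r,T].
\end{equation}
Merge the two sequences provided by Proposition~\ref{prop:tangent}. For either generator, a semimartingale \eqref{decomp} is a solution if and only if it satisfies \eqref{measure} on $(r_j\vee t,T]$ for all $j$, with $d\Pi^j$ the common measure \eqref{same} for $W^j$. So the solutions coincide, and so do the admissible ones. Taking absolutely continuous parts in \eqref{same} and using Proposition~\ref{prop:tangent} again, we get $G=G'$ $\Leb\otimes\hP$-a.e. \qed

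\subsection{Constant Solvency Cones and Domination}

In \cite{dprg}, the reference probability is assumed to have zero penalty. Under the set-valued version of this assumption, the singular part of the clock disappears and consistency is automatic.

\begin{cor}\label{cor:cone}
Let $K^0\supseteq\hR^d_+$ be a closed convex cone containing no line. For a family $R$, the following are equivalent:

(i) $R$ is a time-consistent risk measure such that $K_t=K^0$ and $\hE[X|\cF_t]\in K^0$ for every $t$ and $X\in A_t$.

(ii) $R$ is given by \eqref{intro-rep} for a generator with $\Lambda_s=s$, $K_s=K^0$, and $G_s(z)\subseteq G_s(0)=K^0$ for all $z$.

\noindent In this case, $G$ is unique up to a $\Leb\otimes\hP$-null set.
\end{cor}

\pf Under (ii), $L_s(w,0)=0$ for $w\in(K^0)^*$. The generator is consistent by Example~\ref{eg:cons}, with $\Gamma$ the identity. Then, (i) follows from Theorem~\ref{thm:char}(ii) and from \eqref{polar} with $W_T=\1_Fw$, $F\in\cF_t$.

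Under (i), the constants $w\in(K^0)^*$ have zero penalty and span $\hR^d$, so $R$ has efficient friction. Take a consistent generator representing $R$. All price systems take values in $(K^0)^*$, so $K^0\subseteq C_s$ by (C1). On the other hand, $\beta_0(w)=0$ for $w\in(K^0)^*$. This gives $C_s\subseteq K^0$ for all $s>0$ and, $\nu$-a.e., $G_s(z)\subseteq K^0$ for all $z$. We may redefine $G:=K^0$ on the exceptional set. On $\{\theta=0\}$, we now have $G=K^0=C$, so the singular part of $g\,d\Lambda$ can be absorbed into $dk$. Hence, $\Lambda_s$ can be replaced by $s$. Uniqueness follows from Theorem~\ref{thm:char}(iii). \qed

\medskip
For $d=1$, we have $G_s(z)=[f_s(z),\infty)$ for a convex function $f_s\ge0$, and \eqref{bsdi} describes the supersolutions of the BSDE with driver $f$. The next result identifies the risk measures whose generator is Lipschitz in the Hausdorff metric.

\begin{cor}\label{cor:lip}
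Let $R$ be represented by a consistent generator, and let $\mu\ge0$. The following are equivalent:

(i) For all $t\le u$, $X,X'\in\hL^\infty_{\cF_u}$ and $y\in R_t(X)$, there is $y'\in R_t(X')$ with
\[
|y-y'|^2\le \exp(\mu^2(u-t))\,\hE[|X-X'|^2\,|\,\cF_t].
\]

(ii) For every $r$, every price system from $r$ satisfies $|\Sigma|\le\mu|W|$ $\Leb\otimes\hP$-a.e.\ on $[r,T]$.

(iii) $\Leb\otimes\hP$-a.e., it holds $G_s(z)\subseteq G_s(z')+\{x\colon|x|\le\mu|z-z'|\}$ for all $z,z'$.
\end{cor}

\pf Write $c:=\exp(\mu^2(u-t)/2)$ and $\|\xi\|_t:=\hE[|\xi|^2|\cF_t]^{1/2}$. By It\^o's formula for $\exp(-\mu^2s)|W_s|^2$, (ii) is equivalent to
\begin{equation}\label{rh}
\|W_u\|_t\le c|W_t|\qquad\text{for all $t\le u$ and all price systems $W$ from $t$.}
\end{equation}

(i)$\Rightarrow$(ii): Take $X=0$, $y=0$ and $X'=-n\xi$ with $\xi\in\hL^\infty_{\cF_u}$. Then, $n\hE[\ip{W_u,\xi}|\cF_t]\le\alpha_t(W)+nc|W_t|\|\xi\|_t$. Divide by $n$, let $n\to\infty$, and take truncations of $W_u$ for $\xi$. This gives \eqref{rh}.

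(ii)$\Rightarrow$(i): The set $\{X'+y+\eta\colon\eta\in\hL^\infty_{\cF_t},\ |\eta|\le c\|X-X'\|_t\}$ is convex and weak$^*$ compact. If it misses $A_t$, then separation gives a price system $W$ from $t$ with
\[
\hE[\ip{W_T,X'+y}]+\hE[c|W_t|\|X-X'\|_t]<-a_t(W).
\]
By \eqref{rh}, the left side is at least $\hE[\ip{W_T,X+y}]$. This contradicts $X+y\in A_t$.

(iii)$\Rightarrow$(ii): Each $G_s(z)$ contains a point of norm at most $\mu|z|$. Taking $z=n\sigma$, we see that $L_s(w,\sigma)=\infty$ whenever $|\sigma|>\mu|w|$.

(ii)$\Rightarrow$(iii): Take the sequence of Proposition~\ref{prop:tangent}. For a.e.\ $(s,\omega)$, every convex combination $(w,\sigma)$ of the pairs $(W^j_s,\Sigma^j_s)$ with $r_j<s$ satisfies $|\sigma|\le\mu|w|$, since rational combinations are price systems. By the minimax theorem for finitely many $j$, and then by compactness, there is $x$ with $|x|\le\mu|z-z'|$ such that $\ip{W^j_s,x}\ge\ip{\Sigma^j_s,z'-z}$ for all these $j$. By Proposition~\ref{prop:tangent}, $g+x\in G_s(z')$ for every $g\in G_s(z)$. \qed

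\section{Sharpness of the Representation}\label{sec:sharp}

\subsection{The Form of the Equation}

We first show that the clock cannot be dispensed with.

\begin{eg}
Let $d=2$ and $\xi:=(1,-1)\1_{\{B^1_T>0\}}$. Set $A_T:=\hL^\infty_+$ and, for $t<T$,
\[
A_t:=\hL^\infty_++\{\lambda\xi\colon\lambda\text{ is $\cF_T$-measurable},\ 0\le\lambda\le1\}.
\]
For $s\le t<T$, the elements of $A_{s,t}$ are nonnegative, since $\hP\{B^1_T\le0|\cF_t\}>0$. Hence, (A1)--(A3) hold. Every nonnegative martingale is a price system, so we have efficient friction. For $W\equiv(0,1)$, we have $a_t(W)=\frac12$ for all $t<T$. By \eqref{beta}, the clock of any representing generator jumps at $T$ with positive probability.
\end{eg}

Next, we compare the inclusion with set-valued BSDEs in the conditional expectation form of \cite{amw}, namely
\begin{equation}\label{mink}
\Xi_t=\hE\Big[\Xi_T+\int_t^TF_s\,ds\ \Big|\ \cF_t\Big],\qquad t\in[0,T].
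\end{equation}
We allow $F$ to be any set-valued process, so it may depend on the solution and on its martingale integrand in any way.

\begin{eg}
Let $d=2$ and $A_t:=\{X\colon\hE[\min(X^1,X^2)|\cF_t]\ge0\}$. This risk measure satisfies Corollary~\ref{cor:cone}(i) with $K^0=\hR^2_+$. Its generator is $G(z)=\hR^2_+$ if the two rows of $z$ coincide, and $G(z)=\emptyset$ otherwise.

Fix $u\in(0,T)$, and let $\eta$ be $\cF_u$-measurable and uniform on $\{1,2\}$. Set $\xi:=\eta\sgn(B^1_T-B^1_u)$ and $X:=(-\xi,0)$. Then, $R_t(X)=S^\infty_{\cF_t}(\Xi_t)$, where $\Xi_t=\{(x+v,v)\colon x\in\hR,\ v\ge\hE[(\xi-x)^+|\cF_t]\}$. For $p\in(0,1)$, let
\[
h_t(p):=\inf_{y\in\Xi_t}\big(py^1+(1-p)y^2\big)=\min_{x\in\hR}\big(px+\hE[(\xi-x)^+|\cF_t]\big).
\]
Then, $h_u(p)=\eta\min(p,1-p)$, while $h_0$ takes the values $\frac12,\frac34,\frac12$ at $p=\frac14,\frac12,\frac34$. So $h_0-\hE[h_u]$ takes the values $\frac18,0,\frac18$ at these points, and it is not concave. However, \eqref{mink} would give $\Xi_0=\cl(\hE[\Xi_u]+\Theta)$ with $\Theta=\hE[\int_0^uF_s\,ds]$. The function $h_0-\hE[h_u]$ would then be an infimum of affine functions, hence concave. Thus, $\Xi$ satisfies no equation of the form \eqref{mink}.
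\end{eg}

\subsection{Degenerate Risk Measures}

Finally, we show that the nondegeneracy assumption cannot be removed from Theorem~\ref{thm:rep}. In the examples below, friction disappears only on the zero set of a Brownian motion.

\begin{thm}\label{thm:counter}
In each of the following cases, there is a time-consistent risk measure whose acceptance sets are cones, which has a strictly positive price system, and for which $N_t=\{0\}$ $\hP$-a.s.\ at every deterministic time $t$, with the stated further property.

(i) For $d=2$ and $m\ge1$: it satisfies \eqref{tower}, but no generator represents it.

(ii) For $d=3$ and $m\ge3$: no generator satisfies even $A_0=\cl\cA_0$.
\end{thm}

\pf {\it Step 1: Construction.} Let $b:=1+B^1$, let $\ell$ be its local time at $0$, and let $\gamma_s:=\sup\{u<s\colon b_u=0\}$, with $\sup\emptyset=0$. The balayage formula \cite[Theorem~VI.4.2]{ry} states that, for every locally bounded predictable $\eps$,
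\[
\eps_{\gamma_s}b_s=\eps_0b_0+\int_0^s\eps_{\gamma_u}\,db_u ,
\]
and likewise with $|b|$ in place of $b$.

In case (i), let $\mathbb K:=\hR$ and $\zeta:\equiv1$. In case (ii), let $\mathbb K:=\mathbb C$, $\chi:=1+B^2+\mathrm iB^3$, and $\zeta_s:=\chi_s-\chi_{\gamma_s}\1_{\{\gamma_s>0\}}$. Since $\chi$ is independent of $b$ and points are polar for it, $\zeta$ does not vanish on $\{b\ne0\}$. Let $\rho:=T\wedge\inf\{s\colon|b_s\zeta_s|\ge2\}$ and $M:=(b\zeta)_{\cdot\wedge\rho}$. For every predictable $\mathbb K$-valued $\eps$ with $|\eps|\le1$, the balayage formula shows that $M^\eps_s:=\eps_{\gamma_{s\wedge\rho}}M_s$ is a continuous martingale bounded by $2$.

Choose linear coordinates $x\mapsto(x^\circ,x')\in\hR\times\mathbb K$ on $\hR^d$ such that $x^\circ>2|x'|$ on $\hR^d_+\setminus\{0\}$. Define strictly positive martingales $W^\eps$ and closed convex cones $A_t$ by
\[
\ip{W^\eps_s,x}=x^\circ+\re(M^\eps_sx'),\qquad A_t:=\{X\colon\hE[\ip{W^\eps_T,X}|\cF_t]\ge0\text{ for every }\eps\}.
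\]
Properties (A1) and (A2) hold, and $A_{s,t}+A_t\subseteq A_s$. At a fixed time $t$, we have $M_t\ne0$ $\hP$-a.s. Hence, the vectors $W^\eps_t$ with constant $\eps$ span $\hR^d$, and $N_t=\{0\}$.

{\it Step 2: Time-consistency.} Let $s<t$ and $X\in A_s$. Let $F$ be the event that $b$ has no zero in $[t\wedge\rho,\rho]$. Define an $\cF_t$-measurable $\eta$ by
\[
\eta':=\frac{\hE[\1_FM_TX'|\cF_t]}{M_t},\qquad\eta^\circ:=\hE[X^\circ|\cF_t]+\essinf_\eps\hE[\1_{F^c}\re(M^\eps_TX')|\cF_t].
\]
On $F$, we have $\gamma_\rho=\gamma_{t\wedge\rho}$. Therefore, $\hE[\ip{W^\eps_T,X}|\cF_t]\ge\ip{W^\eps_t,\eta}$ for every $\eps$. The variables $M^\eps_t$ and $\1_FM^\eps_T$ depend only on $\eps\1_{[0,t)}$, while $\1_{F^c}M^\eps_T$ depends only on $\eps\1_{[t,T]}$. The family under the essential infimum is directed downward. Hence, by changing $\eps$ on $[t,T]$ only, we can make $\hE[\ip{W^\eps_T,X}|\cF_t]$ decrease to $\ip{W^\eps_t,\eta}$. If $\eta'$ is bounded, it follows that $X-\eta\in A_t$ and $\eta\in A_{s,t}$.

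In case (i), optional stopping at the first zero after $t$ gives $\hE[\1_F|M_T|\,|\,\cF_t]=|M_t|$. So $\eta'$ is bounded and $A_s=A_{s,t}+A_t$. In case (ii), define $X_n\in A_s$ by
\[
X_n':=X'\1_{F^c\cup\{|M_t|>1/n\}},\qquad X_n^\circ:=X^\circ+2\hE[|X'-X_n'|\,|\,\cF_s].
\]
For $X_n$, the variable $\eta'$ is bounded. Since $X_n\to X$ boundedly and a.s., (A3) holds.

{\it Step 3: Case (i).} Let $\kappa_s:=\sin(1/\ell_s)\1_{\{\ell_s>0\}}$, so that $\kappa_{\gamma_s}=\kappa_s$. Define $X$ by $X^\circ:=0$ and $X':=\kappa_\rho$. Then, $\hE[\ip{W^\eps_T,X}]=\hE[M^{\eps\kappa}_T]=0$ for every $\eps$, so $X\in A_0$.

Suppose that a generator represents $R$, and take an admissible solution with $-Y_0\in K_0$ and $Y_T=-X$. By Proposition~\ref{prop:dual}, we have $\beta_0(W^{\pm1})=0$, and $\ip{W^{\pm1},Y}$ are supermartingales with nonpositive initial values. Their terminal means are zero, so they are martingales. Subtracting them gives
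\[
M_sY'_s=-\hE[M^\kappa_T|\cF_s]=-M_s\kappa_{s\wedge\rho}.
\]
With positive probability, $b$ hits zero before $\rho$. Just after its first zero, $Y'_s=-\sin(1/\ell_s)$ for a.e.\ $s$, while $\ell_s$ increases continuously from $0$. Hence, $Y'$ has no right limit at that time, a contradiction.

{\it Step 4: Case (ii).} Let $M^*:=(|b|\zeta)_{\cdot\wedge\rho}$. By the balayage and Tanaka formulas, on $[0,\rho]$,
\[
dM=\zeta\,db+b\,d\chi,\qquad dM^*=\sgn(b)\,dM+\zeta\,d\ell .
\]
We have $\gamma_s=s$, and hence $\zeta_s=0$, at all but countably many zeros of $b$. So $\zeta\,d\ell=0$ and $M^*$ is a bounded martingale. Define $W^*$ by $\ip{W^*_s,x}=x^\circ+\re(M^*_sx')$. At each $(s,\omega)$, the pair $(W^*,\Sigma^*)$ equals $(W^{1},\Sigma^{1})$ or $(W^{-1},\Sigma^{-1})$.

Suppose that $A_0=\cl\cA_0$ for some generator. By Proposition~\ref{prop:dual}(ii), $a_0=\beta_0$, so $\beta_0(W^{\pm1})=0$. The definition \eqref{beta} then gives $a_0(W^*)=\beta_0(W^*)=0$. On the other hand, define $X_n\in\hL^\infty$ by
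\[
X_n':=-\zeta_\rho^{-1}\1_{\{|\zeta_\rho|>1/n\}},\qquad X_n^\circ:=1+\hE[|b_\rho|\1_{\{|\zeta_\rho|\le1/n\}}].
\]
For every $\eps$, we have $\hE[\ip{W^\eps_T,X_n}]\ge1-\re\hE[\eps_{\gamma_\rho}b_\rho]=1-\re\eps_0\ge0$, so $X_n\in A_0$. However,
\[
\lim_{n\to\infty}\hE[\ip{W^*_T,X_n}]=1-\hE|b_\rho|<0 .
\]
Indeed, $\hE[b_\rho]=1$, and $b_\rho<0$ on the event $\{\sup|b|<\frac32,\ \sup|\chi-1|<\frac14,\ b_T<0\}$, which has positive probability. This contradicts $a_0(W^*)=0$. \qed

\end{document}
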